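\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
{\catcode`@=11\global\let\c@equation=\c@theorem}
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Whf}{\operatorname{Wh}^{\operatorname{fin}}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\NK}{N\!K}
\newcommand{\pt}{\{\bullet\}}
\newcommand{\eub}[1]{\underline{E}#1}
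\newcommand{\edub}[1]{\underline{\underline{E}}#1}

\begin{document}

\title{On the Whitehead groups and projective class groups of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an abelian group is the Whitehead group of a finitely presented
group if and only if it is recursively presented, and that the same holds for the
reduced projective class group of the integral group ring. Finitely generated
groups realize exactly the countable abelian groups, and arbitrary groups realize
all abelian groups. Our finitely presented examples have solvable word problem,
yet for some of them the vanishing of Whitehead torsion is undecidable.
\\[2mm]
Key words: Whitehead group, projective class group, Farrell-Jones Conjecture,
recursively presented abelian group.\\
Mathematics Subject Classification 2020: 19B28, 19A31, 57Q10, 20F10.
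\end{abstract}

\section*{Introduction}

This paper solves the realization problem for the Whitehead group $\Wh(G)$ and
the reduced projective class group $\widetilde{K}_0(\IZ G)$. The first classifies
$h$-cobordisms over a closed manifold of dimension at least five with fundamental
group $G$~\cite{Milnor}, and the second is the home of Wall's finiteness
obstruction~\cite{Wall}. In both settings $G$ is finitely presented. The problem
is to say which abelian groups arise in this way. We show that the only
restriction is the one imposed by computability.

A great deal is known for particular groups. If $G$ is finite, then $\Wh(G)$ is
finitely generated and $\widetilde{K}_0(\IZ G)$ is finite (see~\cite{Oliver}).
Infinitely generated torsion appears already for finitely generated abelian
groups~\cite{Bass-Murthy}. It comes from the Nil-groups of virtually cyclic
groups, whose structure is studied in~\cite{LPW} and, most recently,
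in~\cite{CMPT}. Geoghegan and Varisco~\cite{GV} proved that the Whitehead group of
Thompson's group $T$ has infinite rank. All of these results start from a given
$G$. We know of no earlier general result in the converse direction, and of no
earlier finitely presented group with Whitehead group $\IQ$ or $\IQ/\IZ$. The
closest precedents concern other invariants. Claborn~\cite{Claborn} realized every
abelian group as the class group of a Dedekind domain. Baumslag, Dyer and
Miller~\cite{BDM} realized every recursively presented abelian group as a homology
group of a finitely presented group, in any degree at least three.

Our method comes from the work of L\"uck and Rosenthal~\cite{LR}. The
Farrell-Jones Conjecture~\cite{FJ} identifies $K_n(\IZ G)$ with an equivariant
homology group of the classifying space $\edub{G}$ for virtually cyclic subgroups.
They evaluate this group by treating the two maps $EG \to \eub{G} \to \edub{G}$
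separately, using pushouts and the \emph{induction structure}. The second map
contributes Nil-terms. For the first, they find in an extension of $\IZ^d$ by
$\IZ/p$ that a finite subgroup $H$ with normalizer $\IZ^e \times H$ contributes
the homology of $\IZ^e$ with coefficients in the Whitehead groups of $H$. We use
this mechanism to build groups. We take $H = \IZ/6$ and replace $\IZ^e$ by a group
$\Lambda$ of our choice. In degrees at most one the Nil-terms then vanish and the
only coefficient is $K_{-1}(\IZ H) \cong \IZ$, so that $H_2(\Lambda)$ becomes the
Whitehead group and $H_1(\Lambda)$ becomes the projective class group.

Two difficulties remain. The second homology of a finitely presented group is
finitely generated, so $\Lambda$ must be infinitely presented although $G$ is not.
And an embedding of $\Lambda$ provided by Higman's theorem gives no control of the
$K$-theory of the ambient group. Both are resolved by the factorization
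$6 = 2 \cdot 3$. We let an element of order two and an element of order three
centralize two different finitely generated subgroups. Neither element contributes
anything in low degrees, and their product sees only the intersection of the two
subgroups. Higman's theorem is needed only to define one of these subgroups as a
fiber product, and the $K$-theory of the group it supplies plays no role.

Several ingredients are borrowed. Describing a subgroup as an intersection of
finitely generated ones is the idea behind Higman's benign
subgroups~\cite{Higman}, and the fiber product is Mihailova's~\cite{Mihailova}.
Our homological cones follow the proofs of the Kan-Thurston Theorem
in~\cite{BDH,Maunder}. Badly behaved centralizers of finite subgroups in
well-behaved groups were constructed by Leary and Nucinkis~\cite{LN}. Nabutovsky
and Weinberger~\cite{NW} used assembly maps in $L$-theory to carry unsolvable
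problems from group homology to manifolds.

The theorems are formulated in Section~\ref{sec:statements}. The results we quote
are collected in Section~\ref{sec:background}, and Section~\ref{sec:proofs} gives
the proofs.

\tableofcontents

\section{Statement of Results}\label{sec:statements}

Write $\IZ^{(I)}$ for the free abelian group with basis indexed by a set $I$. An
endomorphism of $\IZ^{(\IN)}$ is \emph{computable} if some algorithm produces the
image of each basis element. An abelian group is \emph{recursively presented} if
it is isomorphic to the cokernel of a computable endomorphism of $\IZ^{(\IN)}$.
Equivalently, it has a countable presentation with a recursively enumerable set of
relators. Homology of groups is taken with integer coefficients.

\subsection{Finitely presented groups}

\begin{theorem}[Finitely presented groups]\label{the:main}
The following are equivalent for an abelian group $A$:
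\begin{enumerate}
\item \label{the:main:rec} $A$ is recursively presented;
\item \label{the:main:Wh} $A \cong \Wh(G)$ for some finitely presented group $G$;
\item \label{the:main:K0} $A \cong \widetilde{K}_0(\IZ G)$ for some finitely
presented group $G$.
\end{enumerate}
\end{theorem}

The existence part follows from a more precise statement.

\begin{theorem}\label{the:precise}
Let $A$ be a recursively presented abelian group and let $\rho$ be a computable
endomorphism of $\IZ^{(\IN)}$. Then there is a finitely presented group $G$ with
solvable word problem and with a torsion-free normal subgroup of index six such
that
\begin{align*}
\Wh(G) & \cong A \oplus \ker(\rho);\\
\widetilde{K}_0(\IZ G) & \cong \coker(\rho);\\
K_{-1}(\IZ G) & \cong \IZ;\\
K_n(\IZ G) & = 0 \quad \text{for } n \le -2.
\end{align*}
\end{theorem}

\begin{example}
Every finitely generated abelian group is recursively presented, and so are
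$\IQ$, $\IQ/\IZ$ and $\IZ[1/p]$. Taking $\rho = \id$, we see that each of them is
the Whitehead group of a finitely presented group with
$\widetilde{K}_0(\IZ G) = 0$. The choice
$A = \bigoplus_{\IN} (\IQ \oplus \IQ/\IZ)$ gives a single finitely presented group
whose Whitehead group contains a copy of every countable abelian group.
\end{example}

\begin{remark}
Theorem~\ref{the:precise} prescribes $\Wh(G)$ and $\widetilde{K}_0(\IZ G)$
independently whenever the latter is the cokernel of an injective computable
endomorphism, for instance whenever it is finitely generated. We do not know
whether every pair of recursively presented abelian groups is realized by one
finitely presented group. We also make no attempt to prescribe the involution on
$\Wh(G)$.
\end{remark}

\subsection{Finitely generated groups and arbitrary groups}

Without finite presentability every pair can be realized.

\begin{theorem}[Arbitrary groups]\label{the:arbitrary}
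For any two abelian groups $A$ and $B$ there is a group $G$ with $\Wh(G) \cong A$
and $\widetilde{K}_0(\IZ G) \cong B$. One can choose $G$ to be finitely generated
if and only if $A$ and $B$ are countable.
\end{theorem}

\subsection{The underlying computation}

Let $L$ and $L'$ be subgroups of a group $\Gamma$. Define
\[
G(\Gamma;L,L') := \bigl\langle \Gamma, a, b \bigm|
a^2 = b^3 = [a,b] = 1,\; [a,L] = [b,L'] = 1 \bigr\rangle.
\]
This group is finitely presented if $\Gamma$ is finitely presented and $L$ and
$L'$ are finitely generated. No condition on $L \cap L'$ is needed for this. The
term \emph{Farrell-Jones group} is explained in Subsection~\ref{subsec:FJ}.

\begin{theorem}\label{the:computation}
Let $\Gamma$ be a torsion-free Farrell-Jones group with subgroups $L$ and $L'$.
Put $\Lambda = L \cap L'$ and $G = G(\Gamma;L,L')$. Then $G$ is a Farrell-Jones
group with a torsion-free normal subgroup of index six, and
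\[
\Wh(G) \cong H_2(\Lambda), \qquad
\widetilde{K}_0(\IZ G) \cong H_1(\Lambda), \qquad
K_{-1}(\IZ G) \cong \IZ.
\]
Moreover, $K_n(\IZ G) = 0$ for $n \le -2$.
\end{theorem}

\begin{example}
If $\Gamma = L = L' = \IZ^2$, then $G = \IZ^2 \times \IZ/6$, and we recover the
classical values $\Wh(G) \cong \IZ$ and $\widetilde{K}_0(\IZ G) \cong \IZ^2$ given
by the Bass-Heller-Swan decomposition.
\end{example}

\subsection{$h$-cobordisms and decidability}

\begin{theorem}[$h$-cobordisms]\label{the:hcob}
Let $d \ge 5$.
\begin{enumerate}
\item \label{the:hcob:realize}
For every recursively presented abelian group $A$ there is a closed connected
smooth $d$-manifold $M$ such that Whitehead torsion is a bijection from the set of
diffeomorphism classes, relative to $M$, of $h$-cobordisms over $M$ onto a group
isomorphic to $A$.
\item \label{the:hcob:undecidable}
There is a finitely presented group $G$ with solvable word problem for which no
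algorithm decides whether an invertible matrix over $\IZ G$ represents zero in
$\Wh(G)$. Hence there is a closed smooth $d$-manifold with fundamental group $G$
over which the triviality of an $h$-cobordism with handles of index two and three
cannot be decided from its incidence matrix.
\end{enumerate}
\end{theorem}

\section{Background}\label{sec:background}

\subsection{Equivariant homology}

We abbreviate by $H^G_n(X)$ the equivariant homology $H^G_n(X;\bfK_{\IZ})$ of
Davis and L\"uck~\cite{DL}, which satisfies $H_n^G(G/H) \cong K_n(\IZ H)$. A
$G$-map $X \to Y$ has relative groups $H_n^G(X \to Y)$, which fit into the usual
long exact sequence. We refer to~\cite[Section~2]{LR} for these notions and for
the classifying spaces $EG$, $\eub{G}$ and $\edub{G}$ of the families of trivial,
finite and virtually cyclic subgroups.

The induction structure~\cite[Section~1]{Lueck} provides natural isomorphisms
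$H_n^H(X) \cong H_n^G(G \times_{\alpha} X)$ for every homomorphism
$\alpha \colon H \to G$ whose kernel acts freely on $X$. For a fixed $G$-map
$X \to Y$, the assignment
\begin{equation}\label{eq:theory}
Z \mapsto H_*^G(Z \times X \to Z \times Y)
\end{equation}
is a $G$-homology theory in the $G$-$CW$-complex $Z$. By the induction structure,
its value on $G/H$ is $H_*^H(X \to Y)$.

Following~\cite{LR}, put $\Wh_n(G) := H_n^G(EG \to \pt)$. Then
$\Wh_1(G) = \Wh(G)$, $\Wh_0(G) = \widetilde{K}_0(\IZ G)$, and
$\Wh_n(G) = K_n(\IZ G)$ for $n \le -1$. We also need the part that comes from
finite subgroups,
\[
\Whf_n(G) := H_n^G(EG \to \eub{G}).
\]
It vanishes if $G$ is torsion-free.

\subsection{The Farrell-Jones Conjecture}\label{subsec:FJ}

A \emph{Farrell-Jones group} is a group that satisfies the $K$-theoretic
Farrell-Jones Conjecture with coefficients in additive categories and with finite
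wreath products. For such a group the map $H_n^G(\edub{G}) \to K_n(\IZ G)$ is
bijective for all $n$. Beyond this we use only the next two theorems.

\begin{theorem}\label{the:FJ}
The class of Farrell-Jones groups has the following properties.
\begin{enumerate}
\item \label{the:FJ:CAT0} It contains all $\CAT(0)$-groups, in particular all
finite groups and all finitely generated free groups.
\item \label{the:FJ:closure} It is closed under subgroups, finite direct products,
free products and directed colimits.
\item \label{the:FJ:free} If $G \to Q$ is a homomorphism with free kernel and $Q$
belongs to the class, then so does $G$.
\end{enumerate}
\end{theorem}

Assertions~\ref{the:FJ:CAT0} and~\ref{the:FJ:closure} are listed, with their
sources, in Br\"uck-Kielak-Wu~\cite[Theorem~1.1]{BKW}. By part~(4) of that
theorem, assertion~\ref{the:FJ:free} reduces to the case of free and
free-by-cyclic groups of arbitrary rank. These are covered
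by~\cite[Theorem~A]{BKW}, since uncountable ranks reduce to countable ones by
passing to directed unions.

Let $E_I G$ be the classifying space for the family of subgroups that are finite
or of the form $F \rtimes \IZ$ with $F$ finite.

\begin{theorem}\label{the:families}
Let $G$ be a Farrell-Jones group and let $n \in \IZ$.
\begin{enumerate}
\item \label{the:families:I} The map $H_n^G(E_I G) \to K_n(\IZ G)$ is bijective
(Davis-Quinn-Reich~\cite{DQR}).
\item \label{the:families:inj} The map $H_n^G(\eub{G}) \to K_n(\IZ G)$ is
injective (Bartels~\cite{Bartels}).
\end{enumerate}
\end{theorem}

If $V = F \times \IZ$ with $F$ finite, then the Bass-Heller-Swan decomposition
gives
\begin{equation}\label{eq:BHS}
H_n^V(\eub{V} \to \pt) \cong \NK_n(\IZ F) \oplus \NK_n(\IZ F),
\end{equation}
see~\cite[Sections~1 and~3.3.3]{LR}.

\subsection{The subgroups of $\IZ/6$}

\begin{theorem}\label{the:six}
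Let $F$ be a subgroup of $\IZ/6$ and let $n \le 1$. Then $\NK_n(\IZ F) = 0$, and
\[
\Wh_n(F) \cong
\begin{cases}
\IZ & \text{if } F = \IZ/6 \text{ and } n = -1;\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The Nil-groups vanish because the order of $F$ is square-free, see~\cite{Harmon}
and~\cite[Corollary~1.1]{HL}. For $\Wh_1$ see~\cite{Milnor,Oliver}, for $\Wh_0$
see~\cite{CN}, and for negative degrees see~\cite[Chapter~XII]{Bass}
and~\cite{Carter}.

\subsection{Decision problems}

A subset of a finitely generated group is \emph{decidable} if some algorithm
determines whether a given word represents one of its elements. The elements of a
decidable subset can be listed. So if the word problem is solvable and an element
is known to be a product of elements of given decidable subsets, then such a
factorization can be found by exhaustive search. We use this without further
comment.

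The following refinement of Higman's embedding theorem is due to Birget,
Olshanskii, Rips and Sapir~\cite[Theorem~1.1]{BORS}.

\begin{theorem}\label{the:BORS}
Every finitely generated group $D$ with solvable word problem is an undistorted
subgroup of a finitely presented group $Q$ with solvable word problem.
\end{theorem}

Their theorem bounds the Dehn function of $Q$ recursively in terms of the running
time of an algorithm for $D$, and this solves the word problem in $Q$. Notice that
$D$ is decidable in $Q$. Indeed, a word of length $m$ has to be compared only with
the finitely many elements of $D$ whose length is at most a fixed multiple of $m$.

\section{Proofs of Results}\label{sec:proofs}

\subsection{Extensions of centralizers}

For a subgroup $L \subseteq \Gamma$ and a group $K$, put
\[
\Gamma[L;K] := \Gamma \ast_L (L \times K).
\]
This is the quotient of $\Gamma \ast K$ in which $K$ commutes with $L$. A word
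$h_0k_1h_1 \cdots k_nh_n$ with $h_i \in \Gamma$ and $k_i \in K$ is called
\emph{reduced} if no $k_i$ is trivial and none of $h_1, \ldots, h_{n-1}$ lies in
$L$.

\begin{lemma}\label{lem:ext}
Let $X \subseteq \Gamma$ be a subgroup.
\begin{enumerate}
\item \label{lem:ext:normal} Every element of $\Gamma[L;K]$ is represented by a
reduced word, which is unique up to moving elements of $L$ across the letters
$k_i$.
\item \label{lem:ext:sub} The subgroup $\langle X,K \rangle$ is canonically
isomorphic to $X[X \cap L;K]$.
\item \label{lem:ext:FJ} If $\Gamma$ and $K$ are both torsion-free, both finitely
generated, or both Farrell-Jones groups, then $\Gamma[L;K]$ has the same property.
If they are finitely presented and $L$ is finitely generated, then $\Gamma[L;K]$
is finitely presented.
\item \label{lem:ext:dec} Suppose that $\Gamma$ and $K$ are finitely generated
with solvable word problem and that $L$ is decidable. Then $\Gamma[L;K]$ has
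solvable word problem. If in addition $X$ and $XL$ are decidable in $\Gamma$, then
$\langle X,K\rangle$ is decidable in $\Gamma[L;K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a copy $K_{\omega}$ of $K$ for each $\omega \in \Gamma/L$, and let $\Gamma$
permute these copies. Comparing universal properties shows that
\[
\Gamma[L;K] \cong
\Bigl(\mathop{\ast}_{\omega \in \Gamma/L} K_{\omega}\Bigr) \rtimes \Gamma.
\]
The word $h_0k_1 \cdots k_nh_n$ corresponds to
$(k_1)_{\omega_1} \cdots (k_n)_{\omega_n} \cdot \gamma$, where
$\omega_i = h_0 \cdots h_{i-1}L$ and $\gamma = h_0 \cdots h_n$. It is reduced
exactly when $(k_1)_{\omega_1} \cdots (k_n)_{\omega_n}$ is a normal form in the
free product. This proves~\ref{lem:ext:normal}.

An element given by a reduced word lies in $\langle X,K\rangle$ if and only if
$\gamma \in X$ and all $\omega_i$ lie in $XL/L$. Since $XL/L \cong X/(X \cap L)$
as $X$-sets, we obtain~\ref{lem:ext:sub}. Under the hypotheses
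of~\ref{lem:ext:dec} any word can be reduced algorithmically, and the criterion
just given can be checked. This proves~\ref{lem:ext:dec}.

The obvious homomorphism $\Gamma[L;K] \to \Gamma \times K$ is injective on
$\Gamma$ and on $L \times K$. Its kernel therefore acts freely on the Bass-Serre
tree and is a free group. Now the claims in~\ref{lem:ext:FJ} about torsion and
about Farrell-Jones groups follow, the latter by Theorem~\ref{the:FJ}. The
finiteness claims hold because it suffices to let generators of $K$ commute with
generators of $L$.
\end{proof}

\subsection{The lower $K$-theory of $G(\Gamma;L,L')$}

We first dispose of the passage from finite to virtually cyclic subgroups.

\begin{lemma}\label{lem:nil}
Let $G$ be a Farrell-Jones group that admits a homomorphism
$\chi \colon G \to \IZ/6$ with torsion-free kernel. Then
$\Whf_n(G) \to \Wh_n(G)$ is bijective for $n \le 1$.
\end{lemma}

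\begin{proof}
Let $V = F \rtimes \IZ$ be a subgroup of $G$ with $F$ finite. The map $\chi$ is
injective on $F$ and has abelian target. Hence $F$ embeds in $\IZ/6$ and is
central in $V$, so that $V \cong F \times \IZ$. By~\eqref{eq:BHS} and
Theorem~\ref{the:six}, $H_n^V(\eub{V} \to \pt) = 0$ for $n \le 1$. The same is
trivially true if $V$ is finite.

Thus the theory~\eqref{eq:theory} associated to $\eub{G} \to \pt$ vanishes in
degrees $n \le 1$ on every orbit of $E_IG$. By induction over the skeleta and
passage to the colimit, it vanishes in these degrees on $E_IG$. Since
$E_IG \times \eub{G}$ is a model for $\eub{G}$, this says that
$H_n^G(\eub{G} \to E_IG) = 0$ for $n \le 1$. By
Theorem~\ref{the:families}~\ref{the:families:I}, the map
$H_n^G(\eub{G}) \to K_n(\IZ G)$ is surjective for $n \le 1$. It is injective by
Theorem~\ref{the:families}~\ref{the:families:inj}. The Five-Lemma finishes the
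proof.
\end{proof}

Call a group $G$ \emph{negligible} if $\Whf_n(G) = 0$ for all $n \le 1$.

\begin{lemma}\label{lem:product}
Let $\Lambda$ be a torsion-free group. Then $\Lambda$, $\Lambda \times \IZ/2$ and
$\Lambda \times \IZ/3$ are negligible, and
\[
\Whf_n(\Lambda \times \IZ/6) \cong H_{n+1}(\Lambda) \quad \text{for } n \le 1.
\]
\end{lemma}

\begin{proof}
Let $F$ be a subgroup of $\IZ/6$. The projection
$E\Lambda \times EF \to E\Lambda$ is a model for
$E(\Lambda \times F) \to \eub{(\Lambda \times F)}$, and $\Lambda$ acts freely on
both spaces. Induction along $\Lambda \times F \to F$ gives
\[
\Whf_n(\Lambda \times F) \cong H_n^F(B\Lambda \times EF \to B\Lambda).
\]
The right-hand side is the value on $B\Lambda$ of a non-equivariant homology
theory with coefficients $\Wh_*(F)$. Its Atiyah-Hirzebruch spectral sequence has
$E^2_{p,q} = H_p(\Lambda;\Wh_q(F))$.

By Theorem~\ref{the:six}, all terms of total degree $n \le 1$ vanish, except for
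$E^2_{n+1,-1} = H_{n+1}(\Lambda)$ in the case $F = \IZ/6$. The differentials
entering this term come from rows $q < -1$. Those leaving it land in total degree
$n-1$ and in rows $q \ge 0$. All of these groups are zero.
\end{proof}

\begin{lemma}\label{lem:amalgam}
Let $G = G_1 \ast_{G_0} G_2$, where $G_0$ and $G_1$ are negligible. Then
$\Whf_n(G_2) \cong \Whf_n(G)$ for $n \le 1$.
\end{lemma}

\begin{proof}
Let $T$ be the Bass-Serre tree. It is obtained from $G/G_1 \amalg G/G_2$ by
attaching the equivariant cell $G/G_0 \times [0,1]$. Every finite subgroup of $G$
has a contractible fixed point set in $T$. So $T \times EG$ is a model for $EG$,
and $T \times \eub{G}$ is a model for $\eub{G}$. Evaluating the
theory~\eqref{eq:theory} associated to $EG \to \eub{G}$ on $T$ yields an exact
sequence
\[
\Whf_n(G_0) \to \Whf_n(G_1) \oplus \Whf_n(G_2) \to \Whf_n(G) \to \Whf_{n-1}(G_0),
\]
and the claim follows.
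\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:computation}]
Put $G_1 = \Gamma[L;\IZ/2]$, with $\IZ/2$ generated by $a$, and let
$N = \langle L',a\rangle \subseteq G_1$. The presentation of $G$ and
Lemma~\ref{lem:ext}~\ref{lem:ext:sub} show that
\begin{equation}\label{eq:twosteps}
G = G_1[N;\IZ/3] \qquad \text{and} \qquad
N \cong L' \ast_{\Lambda} (\Lambda \times \IZ/2).
\end{equation}
Two applications of Lemma~\ref{lem:ext}~\ref{lem:ext:FJ} show that $G$ is a
Farrell-Jones group.

Let $\chi \colon G \to \IZ/2 \times \IZ/3$ be the epimorphism that kills $\Gamma$
and sends $a$ and $b$ to the generators of the two factors. An element of finite
order in $\ker(\chi)$ is conjugate into $G_1$ or into $N \times \IZ/3$. In the
second case its component in $\IZ/3$ is trivial, so it is conjugate into $G_1$ in
either case. It is then conjugate into $\Gamma$ or into $L \times \IZ/2$, and its
component in $\IZ/2$ is trivial. Since $\Gamma$ is torsion-free, the element is
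trivial. So $\ker(\chi)$ is torsion-free and Lemma~\ref{lem:nil} applies.

By Lemmas~\ref{lem:product} and~\ref{lem:amalgam}, the groups $G_1$ and $N$ are
negligible. So are $L' \times \IZ/3$ and $\Lambda \times \IZ/3$. We now apply
Lemma~\ref{lem:amalgam} to
\[
G = G_1 \ast_N (N \times \IZ/3) \qquad \text{and} \qquad
N \times \IZ/3 \cong
(L' \times \IZ/3) \ast_{\Lambda \times \IZ/3} (\Lambda \times \IZ/6).
\]
For $n \le 1$ this gives
\[
\Wh_n(G) \cong \Whf_n(G) \cong \Whf_n(N \times \IZ/3)
\cong \Whf_n(\Lambda \times \IZ/6) \cong H_{n+1}(\Lambda). \qedhere
\]
\end{proof}

\subsection{Decidable subgroups as intersections}

Call a group \emph{admissible} if it is a finitely presented torsion-free
Farrell-Jones group with solvable word problem. Finitely generated free groups are
admissible, and so are the direct product and the free product of two admissible
groups.

\begin{lemma}\label{lem:intersection}
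Let $Y$ be a decidable subgroup of an admissible group $\Gamma_0$. Then there are
an admissible group $\Gamma \supseteq \Gamma_0$ and a finitely generated decidable
subgroup $L \subseteq \Gamma$ such that:
\begin{enumerate}
\item \label{lem:intersection:cap} $L \cap \Gamma_0 = Y$;
\item \label{lem:intersection:dec} if $X$ is a decidable subgroup of $\Gamma_0$
containing $Y$, then $X$ and $XL$ are decidable in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D = \Gamma_0 \ast_Y \Gamma_0$ be the double, and let $\iota_1$ and $\iota_2$
be the inclusions of its two factors. They agree exactly on $Y$. Since $Y$ is
decidable, words in $D$ can be brought to reduced form algorithmically. So $D$ has
solvable word problem, and Theorem~\ref{the:BORS} embeds it as a decidable
subgroup in a finitely presented group $Q$ with solvable word problem.

Let $\Phi$ be the free group on a finite generating set of $Q$, and put
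$E = \Gamma_0 \ast \Phi$. For $i = 1,2$ let $\pi_i \colon E \to Q$ be the
epimorphism given by $\iota_i$ on $\Gamma_0$ and by the canonical map on $\Phi$.
Define
\[
\Gamma = E \times E, \qquad
L = \{(x,y) \in \Gamma \mid \pi_1(x) = \pi_2(y)\},
\]
and embed $\Gamma_0$ diagonally in $\Gamma$. Then $\Gamma$ is admissible, $L$ is
decidable, and~\ref{lem:intersection:cap} holds.

The group $L$ projects onto both factors of $\Gamma$. Choose a finite subset of
$L$ whose two projections both generate $E$. As $Q$ is finitely presented,
$\ker(\pi_2)$ is the normal closure in $E$ of finitely many elements $r_j$. Add
the elements $(1,r_j)$ to the chosen set. The subgroup generated by the enlarged
set contains $1 \times \ker(\pi_2)$, which is the kernel of the first projection
$L \to E$, and it maps onto $E$ under this projection. So it equals $L$, and $L$
is finitely generated.

It remains to prove~\ref{lem:intersection:dec}. Normal forms in $E$ show that
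$\Gamma_0$ is decidable in $\Gamma$, and hence so is $X$. An element $(x,y)$ lies
in $\Gamma_0L$ if and only if
\[
\pi_1(x)\pi_2(y)^{-1} = \iota_1(g)\iota_2(g)^{-1}
\quad \text{for some } g \in \Gamma_0.
\]
The elements of $Q$ of the form $\iota_1(g)\iota_2(g)^{-1}$ are exactly those
elements of $D$ that lie in the product $\iota_1(\Gamma_0)\iota_2(\Gamma_0)$ and
in the kernel of the folding map $D \to \Gamma_0$. Membership in $D$ is decidable.
Membership in the product can then be read off from a reduced word, and membership
in the kernel from the word problem in $\Gamma_0$. Hence $\Gamma_0L$ is decidable.

Finally, given $\gamma \in \Gamma_0L$, search for $g \in \Gamma_0$ with
$\gamma \in gL$. By~\ref{lem:intersection:cap}, the coset $gY$ is determined by
$\gamma$. Since $Y \subseteq X$, we have $\gamma \in XL$ if and only if $g \in X$.
\end{proof}

\subsection{Subgroups with prescribed homology}

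A group $S$ is \emph{superperfect} if $H_1(S) = H_2(S) = 0$. From now on $K$
denotes the fundamental group of a fixed closed hyperbolic integral homology
$3$-sphere, for instance the result of $1/m$-surgery on the figure-eight knot for
large $m$~\cite{Thurston}. The group $K$ is superperfect and admissible. It
contains an undistorted, hence decidable, free subgroup with basis $u,v$. The
elements $x_i = u^ivu^{-i}$ for $i \in \IN$ form a basis of a free subgroup
$F_{\IN}$. This subgroup is decidable in $K$, since membership in it can be read
off from a reduced word in $u$ and $v$.

The next lemma constructs a mapping cone for an inclusion $Y \subseteq X$ in a
form that can be iterated.

\begin{lemma}\label{lem:cone}
Let $Y \subseteq X \subseteq S \subseteq \Gamma_0$ be groups, where $S$ is
superperfect and $\Gamma_0$ is a torsion-free Farrell-Jones group. Then there are
groups $X^+ \subseteq S^+ \subseteq \Gamma^+$, where $S^+$ is superperfect and
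$\Gamma^+$ is a torsion-free Farrell-Jones group, and there is an exact sequence
\begin{equation}\label{eq:cone}
H_2(X) \to H_2(X^+) \to H_1(Y) \to H_1(X) \to H_1(X^+) \to 0
\end{equation}
whose third map is induced by inclusion. Moreover:
\begin{enumerate}
\item \label{lem:cone:fg} if $\Gamma_0$ is finitely generated, then $\Gamma^+$ can
be chosen finitely generated;
\item \label{lem:cone:adm} if $\Gamma_0$ is admissible and $Y$, $X$, $S$ are
decidable in it, then $\Gamma^+$ can be chosen admissible with $X^+$ and $S^+$
decidable in it.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of~\ref{lem:cone:adm}, take $\Gamma$ and $L$ from
Lemma~\ref{lem:intersection}. Otherwise put $\Gamma = \Gamma_0$ and $L = Y$. In
both cases $S \cap L = Y$. Fix a non-trivial element $s \in K$ and define
\[
\Gamma^+ = \Gamma[L;K], \qquad
S^+ = \langle S,K\rangle, \qquad
X^+ = \langle X, sSs^{-1}\rangle.
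\]
All claims about $\Gamma^+$ follow from Lemma~\ref{lem:ext}. The same lemma shows
that $S^+ \cong S \ast_Y (Y \times K)$. By the K\"unneth formula,
$H_i(Y) \to H_i(Y \times K)$ is bijective for $i \le 2$. The Mayer-Vietoris
sequence now shows that $S^+$ is superperfect.

Since $s$ commutes with $Y$, there is an epimorphism $X \ast_Y S \to X^+$ that is
the inclusion on $X$ and conjugation by $s$ on $S$. Every element of $X \ast_Y S$
has the form $h_0h_1 \cdots h_{2m}$, where $h_i \in X$ for even $i$, $h_i \in S$
for odd $i$, and $h_i \notin Y$ for $0 < i < 2m$. Its image is
\begin{equation}\label{eq:shape}
h_0 \, s \, h_1 \, s^{-1} \, h_2 \, s \, h_3 \, s^{-1} \cdots s^{-1} \, h_{2m}.
\end{equation}
This word is reduced, so it represents a non-trivial element if $m \ge 1$. Hence
$X^+ \cong X \ast_Y S$. As $S$ is superperfect, the Mayer-Vietoris sequence of
this amalgam is~\eqref{eq:cone}.

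Now assume the hypotheses of~\ref{lem:cone:adm}. The subgroup $S^+$ is decidable
by Lemma~\ref{lem:intersection}~\ref{lem:intersection:dec} and
Lemma~\ref{lem:ext}~\ref{lem:ext:dec}. Given an element of $S^+$, we can find a
reduced word for it with letters in $S$ and $K$. This word is unique up to moving
elements of $Y$ across the letters from $K$. Because $Y \subseteq X$, such moves
do not change whether the word has the shape~\eqref{eq:shape} with $h_i \in X$ for
all even $i$. This condition characterizes the elements of $X^+$, and it can be
checked. So $X^+$ is decidable.
\end{proof}

\begin{proposition}\label{pro:homology}
Let $A$ be an abelian group and let $\rho \colon \IZ^{(J)} \to \IZ^{(I)}$ be a
homomorphism. Then there is a torsion-free Farrell-Jones group $\Gamma_0$ with a
subgroup $\Lambda$ such that
\[
H_1(\Lambda) \cong \coker(\rho) \qquad \text{and} \qquad
H_2(\Lambda) \cong A \oplus \ker(\rho).
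\]
Moreover:
\begin{enumerate}
\item \label{pro:homology:fg} if $A$, $I$ and $J$ are countable, then $\Gamma_0$
can be chosen finitely generated;
\item \label{pro:homology:adm} if $A$ is recursively presented, $I = J = \IN$ and
$\rho$ is computable, then $\Gamma_0$ can be chosen admissible with $\Lambda$
decidable in it.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K' = K$ if $I$ and $J$ are countable. Otherwise let $K'$ be the free product
of $|I| + |J|$ copies of $K$. In both cases $K'$ is a superperfect torsion-free
Farrell-Jones group, and it contains free subgroups $F_I$ and $F_J$ with bases
indexed by $I$ and $J$. Choose a homomorphism $\psi \colon F_J \to F_I$ that
induces $\rho$ on the abelianizations, and put
\[
S = K' \times K', \qquad X = F_I \times K', \qquad
Y = \{(\psi(w),w) \mid w \in F_J\}.
\]
Then $S$ is superperfect, $H_2(X) = 0$, and $H_1(Y) \to H_1(X)$ is identified with
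$\rho$. Lemma~\ref{lem:cone}, with $S$ itself as the ambient group, yields groups
$\Lambda(\rho) \subseteq S(\rho) \subseteq \Gamma(\rho)$ with $S(\rho)$
superperfect and
\[
H_1(\Lambda(\rho)) \cong \coker(\rho), \qquad
H_2(\Lambda(\rho)) \cong \ker(\rho).
\]

Next write $A \cong \coker(\sigma)$ for a homomorphism $\sigma$ of free abelian
groups, and carry out the same construction for $\sigma$. Then apply
Lemma~\ref{lem:cone} a second time, to
\[
Y = \Lambda(\sigma), \qquad X = S = S(\sigma),
\]
with ambient group $\Gamma(\sigma)$. We obtain groups $\Lambda' \subseteq \Gamma'$.
Since $X$ is now superperfect, \eqref{eq:cone} gives $H_1(\Lambda') = 0$ and
$H_2(\Lambda') \cong H_1(\Lambda(\sigma)) \cong A$. The groups
\[
\Lambda = \Lambda(\rho) \ast \Lambda' \subseteq
\Gamma_0 = \Gamma(\rho) \ast \Gamma'
\]
have the required properties.

For~\ref{pro:homology:fg}, choose $\sigma$ between free abelian groups of
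countable rank and use Lemma~\ref{lem:cone}~\ref{lem:cone:fg}.

For~\ref{pro:homology:adm}, choose $\sigma$ to be a computable endomorphism of
$\IZ^{(\IN)}$ and take $F_I = F_J = F_{\IN}$. If the $j$-th basis element is sent
to $(c_0,c_1,\ldots)$, put $\psi(x_j) = x_0^{c_0}x_1^{c_1}\cdots$. Then $\psi$ is
computable, so $X$ and $Y$ are decidable in the admissible group $K \times K$.
Hence Lemma~\ref{lem:cone}~\ref{lem:cone:adm} applies at each step. Finally,
normal forms show that $\Lambda(\rho) \ast \Lambda'$ is decidable in
$\Gamma(\rho) \ast \Gamma'$.
\end{proof}

\subsection{The realization theorems}

\begin{proof}[Proof of Theorem~\ref{the:precise}]
Take $\Lambda \subseteq \Gamma_0$ from
Proposition~\ref{pro:homology}~\ref{pro:homology:adm}.
Lemma~\ref{lem:intersection} provides an admissible group
$\Gamma \supseteq \Gamma_0$ and a finitely generated subgroup $L$ with
$L \cap \Gamma_0 = \Lambda$. Put $G = G(\Gamma;L,\Gamma_0)$. This group is
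finitely presented, because $\Gamma$ is finitely presented and $L$ and $\Gamma_0$
are finitely generated. Theorem~\ref{the:computation} gives the stated $K$-groups
and the torsion-free subgroup of index six.

The subsets $L$, $\Gamma_0$ and $\Gamma_0L$ of $\Gamma$ are decidable. By
Lemma~\ref{lem:ext}~\ref{lem:ext:dec}, the group $G_1 = \Gamma[L;\IZ/2]$ has
solvable word problem and $N = \langle \Gamma_0,a\rangle$ is decidable in it.
Applying the same lemma to $G = G_1[N;\IZ/3]$, see~\eqref{eq:twosteps}, we find
that $G$ has solvable word problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Assume~\ref{the:main:rec}. Theorem~\ref{the:precise} with $\rho = \id$
gives~\ref{the:main:Wh}. The same theorem, applied to the trivial abelian group
and a computable $\rho$ with cokernel $A$, gives~\ref{the:main:K0}.

Conversely, let $G$ be finitely presented. Represent elements of $\IZ G$ by
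integral linear combinations of words in the generators. The set of pairs of such
expressions that are equal in $\IZ G$ is recursively enumerable. So the valid
matrix identities over $\IZ G$ can be enumerated, and with them the invertible
matrices and the idempotent matrices.

The abelian group $\Wh(G)$ has a presentation with one generator $[U]$ for each
expression of an invertible matrix. Its relations are $[W] = [U] + [V]$ whenever
$W = UV$ holds over $\IZ G$, together with $[U \oplus (1)] = [U]$ and
$[(\pm g)] = 0$ for words $g$.

The group $\widetilde{K}_0(\IZ G)$ has a presentation with one generator $[P]$ for
each expression of an idempotent matrix. Its relations are $[P] = [P']$ whenever
$P = UV$ and $P' = VU$ for some rectangular matrices $U$ and $V$, together with
$[P \oplus P'] = [P] + [P']$ and $[(1)] = 0$.

In both cases the generators and the relations are recursively enumerable. So each
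of~\ref{the:main:Wh} and~\ref{the:main:K0} implies~\ref{the:main:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:arbitrary}]
Choose an injective homomorphism $\rho$ of free abelian groups with cokernel $B$,
using countable ranks if $B$ is countable. Take $\Lambda \subseteq \Gamma_0$ from
Proposition~\ref{pro:homology} and put $G = G(\Gamma_0;\Lambda,\Lambda)$. By
Theorem~\ref{the:computation}, $\Wh(G) \cong A$ and
$\widetilde{K}_0(\IZ G) \cong B$. If $A$ and $B$ are countable, then $\Gamma_0$,
and hence $G$, can be chosen finitely generated. Conversely, if $G$ is finitely
generated, then $\IZ G$ is countable, and so are $K_0(\IZ G)$ and $K_1(\IZ G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:hcob}]
Every finitely presented group is the fundamental group of a closed connected
smooth $d$-manifold. So~\ref{the:hcob:realize} follows from
Theorem~\ref{the:main} and the $s$-cobordism theorem together with its realization
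part~\cite[Sections~10 and~11]{Milnor}.

For~\ref{the:hcob:undecidable}, let $\Sigma \subseteq \IN$ be recursively
enumerable but not decidable, and let $p_i$ be the $i$-th prime. The group
$A = \bigoplus_{i \notin \Sigma} \IZ/p_i$ is recursively presented, with
generators $e_i$ and with relators $p_ie_i$ for all $i$ and $e_i$ for
$i \in \Sigma$. Let $G$ be the group given by Theorem~\ref{the:precise} for this
$A$ and $\rho = \id$.

Suppose that the vanishing of $[U] \in \Wh(G)$ were decidable. Running through all
invertible matrices $U$ and all $i$, we could list those $i$ for which some $U$
satisfies $[U] \neq 0$ and $[U^{p_i}] = 0$. These are the $i$ for which
$\Wh(G) \cong A$ has an element of order $p_i$, that is, the elements of
$\IN \setminus \Sigma$. Then $\Sigma$ would be decidable, a contradiction.

The last assertion follows because every invertible matrix $U$ is the incidence
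matrix of an $h$-cobordism with handles of index two and three, and this
$h$-cobordism is trivial if and only if $[U] = 0$.
\end{proof}

\end{document}
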